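\documentclass[11pt, oneside, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs,amssymb,mathtools,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theor1}{Theorem 1}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sS}{\mathscr{S}_{\mathbf{s}}}
\newcommand{\sC}{\mathscr{C}_{\mathbf{s}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title[Semi-toric degenerations via Frobenius splitting]{Semi-toric degenerations of Richardson varieties via Frobenius splitting of cluster tori}
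\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every seed of the cluster structure on a flag variety determines a toric degeneration. Fujita proved that it takes each Richardson variety to a union of toric subvarieties. His proof uses the dual canonical basis to reduce the problem to Morier-Genoud's theorem on string polytopes. In this paper, we give a short proof which works in the given seed. On a cluster torus, the standard Frobenius splitting of the flag variety divides exponents by $p$. Applying it to a product of powers of two sections, we obtain both the polyhedrality of the cone of values and the reducedness of the limit. Canonical bases, crystals, and string polytopes are not needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

When a flag variety degenerates to a toric variety, one would like its Schubert and Richardson varieties to degenerate to reduced unions of toric subvarieties, so that they are described by faces of a polytope. Such degenerations are said to be semi-toric. They were obtained by Kogan--Miller \cite{KoM} for Schubert varieties and Gelfand--Tsetlin polytopes, and by Morier-Genoud \cite{Mor} for Richardson varieties and Caldero's degenerations \cite{Cal} associated with string polytopes. A recent analog for positroid varieties is due to Chang--Enugandla--Hlavinka \cite{CEH}. The present paper concerns the toric degenerations that Fujita--Oya \cite{FO} constructed from cluster structures.

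Let $G$ be a simply-connected semisimple algebraic group over $\CC$ with Borel subgroup $B$ and Weyl group $W$. An open subvariety of $G/B$ carries a cluster structure, and each of its seeds $\bs$ gives a valuation on $\CC(G/B)$. For a regular dominant weight $\lambda$, the resulting Newton--Okounkov body $\Delta_\bs(\lambda)$ is a rational polytope, and $G/B$ degenerates to its toric variety $X(\Delta_\bs(\lambda))$. Our aim is a simpler proof of the following theorem of Fujita \cite{Fuj}.

\begin{theor1}[{see Theorem \ref{t:main}}]
For every seed $\bs$, every regular dominant weight $\lambda$, and all $v \leq w$ in $W$, the toric degeneration of $G/B$ to $X(\Delta_\bs(\lambda))$ takes the Richardson variety $X_w^v$ to a reduced union of irreducible closed toric subvarieties.
\end{theor1}

The difficulty is to show that the initial ideal of $X_w^v$ is radical. In \cite{Fuj}, this is done in three steps. The theorem of Kashiwara--Kim \cite{KasKim} and Qin \cite{Qin2} on $g$-vectors of the dual canonical basis moves the question to the seed of a reduced word. A basis with positivity properties then translates it into a question on string parametrizations of Demazure crystals. Finally, Morier-Genoud's theorem answers that question.

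We replace these steps by one computation. Suppose that a section $f$ has lowest term $x^a$, and that a section $g$ vanishing on $X_w^v$ has lowest term $x^{ka}$. Reduce modulo a large prime $p = qk + r$. The Frobenius splitting of $G/B$ sends $g^q f^r$ to a section which vanishes on $X_w^v$ and has lowest term $x^a$. This is the required radicality. If $f$ and $g$ are allowed to have poles along the boundary, the same computation shows that the values of all sections form the set of lattice points in a rational polyhedral cone. Thus the existence of the toric degeneration, for which \cite{FO} also uses the dual canonical basis, is proved along the way. The results we quote are two basic properties of the cluster structure (Theorem \ref{t:cluster}) and the classical splitting of $G/B$ (Theorem \ref{t:splitting}).

The idea of applying a splitting to initial terms is due to Knutson \cite[Lemma 2 and Theorem 2]{Knu}, who worked in polynomial rings; see also \cite{KLS} for splittings and Gr\"obner degenerations of projected Richardson varieties. The splitting of a cluster torus was studied by Benito--Muller--Rajchgot--Smith \cite{BMRS}, who also acknowledge unpublished work of Knutson and Speyer. For polyhedrality, we use a form of Thurston's theorem on integer-valued norms \cite{Thu}.

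Section \ref{s:cluster} fixes notation for cluster structures and their valuations. In Section \ref{s:Frobenius}, we compute the splitting of $G/B$ in cluster coordinates. Theorem 1 is proved in Section \ref{s:main}.

\section{Cluster structures and Newton--Okounkov bodies}\label{s:cluster}

\subsection{Cluster structures on flag varieties}

Our conventions are those of \cite{FO, Fuj}. Let $B^-$ be a Borel subgroup opposite to $B$, $U^-$ its unipotent radical, and $w_0 \in W$ the longest element. We write $P \supseteq P_+ \supseteq P_{++}$ for the sets of integral, dominant, and regular dominant weights, $\varpi_i$ for the fundamental weights, and $\rho$ for their sum. For $v \leq w$ in $W$, the \emph{Richardson variety} $X_w^v$ is the scheme-theoretic intersection of $X_w \coloneqq \overline{BwB/B}$ and $X^v \coloneqq \overline{B^- vB/B}$.

For $\lambda \in P$, let $\cL_\lambda$ be the corresponding line bundle on $G/B$; it has a nonzero section if and only if $\lambda \in P_+$. Fix lowest weight vectors $\tau_{\varpi_i} \in H^0(G/B, \cL_{\varpi_i})$, and put $\tau_\lambda \coloneqq \prod_i \tau_{\varpi_i}^{\lambda_i}$ for $\lambda = \sum_i \lambda_i \varpi_i \in P$. This rational section trivializes $\cL_\lambda$ on $U^- \subseteq G/B$. Let
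\[\sigma \in H^0(G/B, \cL_{2\rho}) \simeq H^0(G/B, \omega_{G/B}^{-1})\]
be the product of a lowest and a highest weight vector of $H^0(G/B, \cL_\rho)$. The open set $\{\sigma \neq 0\}$ is the \emph{unipotent cell} $U_{w_0}^- \coloneqq U^- \cap B w_0 B$.

A \emph{seed} will mean a seed $\bs = ((A_j)_{j \in J}, (\varepsilon_{k, j})_{k \in J_{\rm uf}, j \in J})$ of the Berenstein--Fomin--Zelevinsky cluster structure on $U_{w_0}^-$. It is obtained by mutations from the seed of generalized minors attached to a reduced word for $w_0$. The cluster variables $A_j$ freely generate the field $\CC(G/B)$, those with $j \notin J_{\rm uf}$ are common to all seeds, and the exchange matrix $\varepsilon$ has full rank. We set $A^m \coloneqq \prod_j A_j^{m_j}$ for $m \in \ZZ^J$, and $\widehat{X}_k \coloneqq \prod_j A_j^{\varepsilon_{k, j}}$ for $k \in J_{\rm uf}$.

\begin{thm}\label{t:cluster}
The following hold.
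\begin{enumerate}
\item[{\rm (1)}] The ring $\CC[U_{w_0}^-]$ is the intersection of the rings $\CC[A_j^{\pm 1} \mid j \in J]$ over all seeds, and it contains all cluster variables.
\item[{\rm (2)}] For every seed $\bs$ and $k \in J_{\rm uf}$, some cluster variable has the form $A^m Q$, where $m_k = -1$, $m_j = 0$ for $j \in J_{\rm uf} \setminus \{k\}$, and $Q$ is a polynomial in $(\widehat{X}_j)_{j \in J_{\rm uf}}$ with constant term $1$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 2.10]{BFZ}, in the form given in \cite[Appendix B]{FO}. Part (2) is known as \emph{injective-reachability}. It holds for all seeds as soon as one seed has a green-to-red sequence, by \cite[Section 2.3]{Qin1}, which uses sign-coherence \cite{GHKK}. An explicit such sequence for the seed of a word is given in \cite[Section 4.1]{SW}.

From now on, we fix a seed $\bs$ and elements $v \leq w$ of $W$. By part (1), inverting the $A_j$ in $\CC[U_{w_0}^-]$ gives the Laurent polynomial ring. Hence the \emph{cluster torus} $T \coloneqq \Spec \CC[A_j^{\pm 1} \mid j \in J]$ is an open subvariety of $U_{w_0}^-$.

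\subsection{Valuations and their cones}

Take any total order on $\ZZ^J$ which respects addition and for which the rows of $\varepsilon$ are positive, that is, any refinement of the opposite dominance order. The valuation $v_\bs$ sends a nonzero Laurent polynomial in the $A_j$ to the exponent of its lowest term.

Put $M \coloneqq P \times \ZZ^J$ and $x^{(\lambda, m)} \coloneqq A^m \tau_\lambda$. This identifies $\bigoplus_{\lambda \in P} H^0(T, \cL_\lambda)$ with the group algebra $\CC[M]$, graded by $P$. We then have graded subspaces
\[I \subseteq R \coloneqq \bigoplus_{\lambda \in P} H^0(G/B, \cL_\lambda) \subseteq \CC[M],\]
where $I$ is the ideal of sections vanishing on $X_w^v$. The \emph{value} of a nonzero homogeneous element $f \tau_\lambda$ is $\nu(f \tau_\lambda) \coloneqq (\lambda, v_\bs(f))$. For a graded subspace $V$, let $\nu(V)$ be the set of values of its nonzero homogeneous elements. If $V$ has a homogeneous basis with distinct values, then $\nu(V)$ consists of exactly these values. Set
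\[\sS \coloneqq \nu(R), \qquad \sS(X_w^v) \coloneqq \nu(R) \setminus \nu(I).\]
Since $\nu(fg) = \nu(f) + \nu(g)$, the set $\sS$ is a semigroup, and $\sS + \nu(I) \subseteq \nu(I)$. Let $\sC$ and $\sC(X_w^v)$ be the smallest closed cones in $M \otimes \RR$, not required to be convex, which contain $\sS$ and $\sS(X_w^v)$, respectively. For $\lambda \in P_+$, define subsets of $\RR^J$ by
\[\Delta_\bs(\lambda) \coloneqq \overline{\{m/k \mid k \in \ZZ_{>0},\ (k\lambda, m) \in \sS\}}, \qquad \Delta_\bs(\lambda, X_w^v) \coloneqq \{m \mid (\lambda, m) \in \sC(X_w^v)\}.\]
The compact convex set $\Delta_\bs(\lambda)$ is the \emph{Newton--Okounkov body} of $(G/B, \cL_\lambda, v_\bs, \tau_\lambda)$.

\begin{rem}
These are the sets of \cite[Section 6]{Fuj}. There one takes bases of the spaces $R_\lambda$ whose elements have distinct extended $g$-vectors, equal to their values under $v_\bs$, and such that the elements vanishing on $X_w^v$ span $I_\lambda$. The set $\sS$ is defined by the $g$-vectors of all basis elements, and $\sS(X_w^v)$ by those of the elements not vanishing on $X_w^v$. For any such bases, the two sets are $\nu(R)$ and $\nu(R) \setminus \nu(I)$.
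\end{rem}

As $\sigma$ has no zero on $T$, we can rescale it so that $\sigma = x^\delta$ with $\delta \in \{2\rho\} \times \ZZ^J$. By Theorem \ref{t:cluster}, the semigroup $v_\bs(\CC[U_{w_0}^-] \setminus \{0\})$ contains all unit vectors and their negatives, so it equals $\ZZ^J$. A section over $U_{w_0}^-$ extends to $G/B$ after multiplication by a power of $\sigma$. Therefore,
\begin{equation}\label{eq:full}
\text{for every $a \in M$, there is $n \in \ZZ_{\geq 0}$ such that $a + n\delta \in \sS$.}
\end{equation}

\section{Frobenius splittings and cluster tori}\label{s:Frobenius}

\subsection{Reduction to positive characteristic}

We use the Chevalley form of $G$, and take the $\tau_{\varpi_i}$ to be defined over $\QQ$. Generalized minors and mutations are defined over $\QQ$, and hence so is the open embedding $T \subseteq U_{w_0}^-$. This embedding, the varieties $X_w$ and $X^v$, and the sections $\tau_{\varpi_i}$ and $\sigma = x^\delta$ therefore spread out over $\ZZ[1/d]$ for some $d$. For every large prime $p$, they specialize to the corresponding objects over $K \coloneqq \overline{\mathbb{F}}_p$. We define $I_K \subseteq R_K \subseteq K[M]$ and $\nu$ over $K$ as we did over $\CC$.

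\begin{lem}\label{l:reduction}
Let $V$ be $R$ or $I$, and fix $\lambda \in P$. Then $V_\lambda$ has a basis defined over $\QQ$, with distinct values and lowest coefficients $1$, which reduces to a basis of $(V_K)_\lambda$ for all large $p$. In particular, $\nu(V_\lambda) = \nu((V_K)_\lambda)$ for all large $p$.
\end{lem}

\begin{proof}
The space $V_\lambda$ consists of the global sections of $\cL_\lambda$, or of its product with the ideal sheaf of $X_w^v$. By generic flatness and base change, after enlarging $d$, the sections over $\ZZ[1/d]$ form a free module of finite rank whose formation commutes with passage to $\CC$ and to $K$. Gaussian elimination over $\QQ$ gives a basis with distinct values and lowest coefficients $1$. After enlarging $d$ once more, it is a basis of this module.
\end{proof}

\subsection{The standard splitting}

In this subsection, all varieties are over $K$. Let $F$ denote the absolute Frobenius morphism of $G/B$. A \emph{splitting} is an $\cO$-linear map $\psi \colon F_\ast \cO \to \cO$ with $\psi(1) = 1$. There is a natural isomorphism
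\[F_\ast (\omega_{G/B}^{1-p}) \simeq \mathcal{H}om_\cO(F_\ast \cO, \cO)\]
of invertible $F_\ast \cO$-modules, where a function $u$ acts on the right-hand side by $\psi \mapsto \psi(u\, \cdot)$; see \cite[Section 1.3]{BK}.

\begin{thm}[{\cite[Theorem 2.3.1]{BK}; see also \cite[Theorem 3.2]{Hag}}]\label{t:splitting}
A nonzero scalar multiple of $\sigma^{p-1}$ corresponds to a splitting $\psi$ of $G/B$. This splitting preserves the ideal sheaves of $X_w$ and $X^v$, and hence their sum, which is the ideal sheaf of $X_w^v$.
\end{thm}

Define an additive map $\varphi \colon K[M] \to K[M]$ by
\[\varphi\Big(\sum_{a \in M} c_a x^a\Big) \coloneqq \sum_{a \in M} c_{pa}^{1/p} x^a.\]
If a homogeneous element has lowest term $x^{pa}$, then its image has lowest term $x^a$, because multiplication by $p$ preserves the total order on $\ZZ^J$.

\begin{lem}\label{l:splitting}
We have $\varphi(I_K) \subseteq I_K$ and $\varphi(\sigma^{1-p} R_K) \subseteq R_K$.
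\end{lem}

\begin{proof}
The monomials $A^m$ with $0 \leq m_j < p$ form a basis of $F_\ast \cO_T$, and the maps $\varphi(A^{-m}\, \cdot)$ form the dual basis. Hence $\varphi$ generates the $F_\ast \cO_T$-module $\mathcal{H}om(F_\ast \cO_T, \cO_T)$, as observed in \cite[Section 3]{BMRS}. So does $\psi$, since $\sigma$ has no zero on $T$. Thus $\psi = \varphi(u\, \cdot)$ on $T$ for a unit $u = cA^m$ of $K[T]$. The equality $\psi(1) = 1$ forces $u = 1$.

It follows that, in degree $p\lambda$, the map $\varphi$ is the restriction to $T$ of
\[\psi \otimes {\rm id} \colon F_\ast \cL_{p\lambda} = F_\ast \cO \otimes \cL_\lambda \to \cL_\lambda, \qquad f \tau^p \mapsto \psi(f) \tau,\]
where $\tau$ is any local generator of $\cL_\lambda$. In degrees outside $pP$, it is zero. By Theorem \ref{t:splitting}, $\psi$ preserves the ideal sheaf of $X_w^v$, which gives the first inclusion. If $s$ is a local equation of ${\rm div}(\sigma)$, then $\psi(s^{1-p}\, \cdot)$ corresponds to a multiple of the regular local section $(\sigma/s)^{p-1}$, so it maps $F_\ast \cO$ into $\cO$. This gives the second inclusion.
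\end{proof}

\section{Main result}\label{s:main}

We now prove the precise form of Theorem 1, which is \cite[Theorem 6.2]{Fuj} together with the polyhedrality statement preceding it there.

\begin{thm}\label{t:main}
For every seed $\bs$, the cone $\sC$ is a rational convex polyhedral cone with $\sC \cap M = \sS$. In addition, the following hold for all $v \leq w$ in $W$.
\begin{enumerate}
\item[{\rm (1)}] The cone $\sC(X_w^v)$ is a union of faces of $\sC$, and $\sC(X_w^v) \cap M = \sS(X_w^v)$.
\item[{\rm (2)}] If $\lambda \in P_+$, then $\Delta_\bs(\lambda, X_w^v)$ is a union of faces of the rational polytope $\Delta_\bs(\lambda)$.
\item[{\rm (3)}] If $\lambda \in P_{++}$, then the toric degeneration of $G/B$ to $X(\Delta_\bs(\lambda))$ takes $X_w^v$ to the reduced union of the toric subvarieties attached to these faces.
\end{enumerate}
\end{thm}

The main step is the following proposition.

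\begin{prop}\label{p:key}
Let $a \in M$ and $k \in \ZZ_{>0}$.
\begin{enumerate}
\item[{\rm (1)}] If $a \in \sS$ and $ka \in \nu(I)$, then $a \in \nu(I)$.
\item[{\rm (2)}] If $ka + (k-1)\delta \in \sS$, then $a \in \sS$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose homogeneous elements $f$ and $g$ with lowest terms $x^a$ and $x^{ka}$ as follows. In case (1), take $f \in R$ and $g \in I$. In case (2), take $f \in \sigma^{-n} R$, with $n$ as in \eqref{eq:full}, and $g \in \sigma^{1-k} R$. Up to these powers of $\sigma$, we pick them from the bases in Lemma \ref{l:reduction}. Their reductions modulo every large prime $p$ then have the same properties over $K$.

Write $p = qk + r$ with $0 \leq r < k$. The product $g^q f^r$ has lowest term $x^{pa}$, so
\[\nu(\varphi(g^q f^r)) = a.\]
In case (1), we have $g^q f^r \in I_K$ as soon as $q \geq 1$. In case (2), we have $g^q f^r \in \sigma^{1-p} R_K$ as soon as $q > kn$, since then $q(k-1) + rn \leq p - 1$. By Lemma \ref{l:splitting}, for all large $p$, the element $a$ lies in $\nu(I_K)$ in case (1) and in $\nu(R_K)$ in case (2). The degree of $a$ does not depend on $p$, so Lemma \ref{l:reduction} gives the same conclusions over $\CC$.
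\end{proof}

To deduce polyhedrality from part (2), we need Thurston's theorem \cite[Theorem 2]{Thu} without its symmetry assumption. We include a proof; compare also \cite{dlS}.

\begin{lem}\label{l:Thurston}
Let $h \colon M \to \ZZ$ satisfy $h(a + b) \geq h(a) + h(b)$ and $h(ka) = k h(a)$ for all $a, b \in M$ and $k \in \ZZ_{>0}$. Then $h$ is the minimum of finitely many linear forms $M \to \ZZ$.
\end{lem}

\begin{proof}
The integers $h(b + ka) - k h(a)$ are nondecreasing in $k$ and at most $-h(-b)$. Let $h_a(b)$ be their eventual value. The function $h_a$ again satisfies the hypotheses, and we have $h_a \geq h$ and $h_a(\pm a) = \pm h(a)$.

Apply this operation successively for $a$ and for the members $e_i$ of a basis of $M$. The resulting function $\ell \geq h_a$ satisfies $\ell(e_i) + \ell(-e_i) \geq 0$. Hence
\[\ell(b) \geq \ell(b + e_i) + \ell(-e_i) \geq \ell(b) + \ell(e_i) + \ell(-e_i) \geq \ell(b)\]
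is a chain of equalities, and $\ell$ is linear. Moreover, $h(a) \leq \ell(a) = -\ell(-a) \leq -h_a(-a) = h(a)$. Thus $h$ is the minimum of the integral linear forms $\ell \geq h$. These are finite in number, since $h(e_i) \leq \ell(e_i) \leq -h(-e_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $a \in M$, put
\[h(a) \coloneqq \max\{n \in \ZZ \mid a - n\delta \in \sS\}.\]
The maximum exists by \eqref{eq:full} and because $\lambda - 2n\rho \notin P_+$ for fixed $\lambda$ and large $n$. Since $\sS$ is a semigroup containing $\delta$, the function $h$ is superadditive and $\sS = \{h \geq 0\}$. We claim that $h(ka) = k h(a)$ for $k > 0$. As $h(a + \delta) = h(a) + 1$, we may assume that $h(a) = -1$. Then $ka + (k-1)\delta \notin \sS$ by Proposition \ref{p:key} (2), so $h(ka) \leq -k$, and superadditivity gives equality. By Lemma \ref{l:Thurston}, $\sS$ is the set of lattice points in a rational convex polyhedral cone, which must be $\sC$.

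For part (1), we argue as in \cite[Lemma 3.6]{Mor}. Let $a \in \sS(X_w^v)$, and let $E$ be the face of $\sC$ containing $a$ in its relative interior. If $b \in E \cap M$, then $ka - b \in E \cap M \subseteq \sS$ for large $k$. So $b \in \nu(I)$ would imply $ka \in \nu(I)$, contradicting Proposition \ref{p:key} (1). Hence $E \cap M \subseteq \sS(X_w^v)$. Thus $\sS(X_w^v)$ is the set of lattice points in a union of faces. These faces are rational and finite in number, so their union is $\sC(X_w^v)$.

The points $m/k$ in the definition of $\Delta_\bs(\lambda)$ are exactly the rational points of the slice of $\sC$ over $\lambda$. Hence $\Delta_\bs(\lambda)$ equals this slice. The slice of a face of $\sC$ is a face of $\Delta_\bs(\lambda)$ or is empty, which proves part (2).

For part (3), we carry out the Rees algebra construction of \cite{And, HK} together with the ideal. Put $R' \coloneqq \bigoplus_{k \geq 0} R_{k\lambda}$ and $I' \coloneqq I \cap R'$, so that $\Proj R' = G/B$ and $\Proj(R'/I') = X_w^v$. By Gordan's lemma, the semigroup $\nu(R')$ is finitely generated, and hence $\nu(I')$ is finitely generated as an ideal of it. Choose finitely many homogeneous $f_i \in R'$ and $g_j \in I'$ whose values are such generators. The construction replaces the total order by a linear form $\ell \colon M \to \ZZ$ which preserves finitely many of its inequalities. We require that, among the exponents of each $f_i$ and of each $g_j$, the form $\ell$ be minimal only at the lowest one. This is possible because the convex hull of finitely many positive elements of $\ZZ^J$ does not contain $0$. In particular, a single $\ell$ can be chosen for all pairs $v \leq w$.

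For $V = R'$ or $I'$, let $V_{\geq n}$ consist of the elements all of whose exponents $a$ satisfy $\ell(a) \geq n$. Taking the terms of least $\ell$-degree identifies $\gr R'$ with a subalgebra of $\CC[M]$, and $\gr I'$ with an ideal of it. By the choice of $\ell$, the space $\gr V$ contains $\CC[\nu(V)] \coloneqq \bigoplus_{a \in \nu(V)} \CC x^a$. Both spaces have dimension $\dim V_{k\lambda}$ in degree $k\lambda$, so
\[\gr R' = \CC[\nu(R')], \qquad \gr I' = \CC[\nu(I')].\]
Set $\widetilde{V} \coloneqq \bigoplus_{n \in \ZZ} V_{\geq n} z^{-n}$. The $\CC[z]$-algebras $\widetilde{R'}$ and $\widetilde{R'}/\widetilde{I'}$ embed in $R'[z^{\pm 1}]$ and $(R'/I')[z^{\pm 1}]$, so they are flat. The first is generated by the elements $f_i z^{-\ell(\nu(f_i))}$, and $\Proj \widetilde{R'} \to \Spec \CC[z]$ is the toric degeneration of $G/B$ to $\Proj \CC[\nu(R')] = X(\Delta_\bs(\lambda))$. The second defines a closed subfamily with fiber $X_w^v$ over each $z \neq 0$, whose fiber over $0$ has the ideal $\CC[\nu(I')]$. By part (1), this ideal is the intersection of the prime ideals $\CC[\nu(R') \setminus E]$ over the faces $E$ of $\sC$ contained in $\sC(X_w^v)$. Each of these primes defines the toric subvariety attached to the slice of $E$ over $\lambda$. This proves part (3).
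\end{proof}

\begin{rem}
Theorem \ref{t:cluster} (2), Proposition \ref{p:key} (2), and Lemma \ref{l:Thurston} serve only to prove the first sentence of Theorem \ref{t:main}, which the proof in \cite{Fuj} takes as its starting point. Given that sentence, the assertions on Richardson varieties rest on Proposition \ref{p:key} (1) alone. Its proof applies to every open split torus in $U_{w_0}^-$ defined over $\QQ$ and to every total order respecting addition.
\end{rem}

\begin{ex}
Let $G = SL_3(\CC)$. Then $R$ is generated by the Pl\"ucker coordinates, subject to $p_2 p_{13} = p_1 p_{23} + p_3 p_{12}$, and $\sigma = p_1 p_3 p_{12} p_{23}$. The seed of the reduced word $(1, 2, 1)$ has
\[(A_1, A_2, A_3) = (p_2/p_1,\ p_{23}/p_{12},\ p_3/p_1), \qquad \widehat{X}_1 = A_3/A_2.\]
Hence $\delta = (2\rho, (0, 1, 1))$, and the toric limit is given by $p_2 p_{13} = p_1 p_{23}$. The function $h$ in the proof above is
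\[h(\lambda, m) = \min\{m_2,\ m_3,\ m_1 + m_2,\ \lambda_1 - m_3,\ \lambda_2 - m_2,\ \lambda_1 - m_1 - m_3\}.\]
The divisor $X^{s_1} = \{p_1 = 0\}$ degenerates to $\{p_1 = p_2 = 0\} \cup \{p_1 = p_{13} = 0\}$. These two components correspond to the facets $m_3 = \lambda_1$ and $m_1 + m_3 = \lambda_1$, respectively.
\end{ex}

\end{document}
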